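\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\xbm}{(X,\mathcal{B},\mu)}

\title{A short proof that flows with Ratner's property\\
have discrete essential centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kanigowski and Lema\'nczyk that
(finite) Ratner's property forces the essential centralizer of a free ergodic
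flow to be discrete and countable. The proof applies Birkhoff's theorem once,
to one set. We also prove their mild mixing theorem without joinings, under an
ergodicity assumption which we show cannot be omitted.
\end{abstract}

\section{Introduction}
Two nearby points of a horocycle flow separate slowly, and for a long time one
of them follows a fixed time shift of the other. Ratner \cite{Ra} isolated this
behaviour and deduced from it that non-product ergodic joinings with such a flow
have finite fibers (see also \cite{Th}). Fr\k{a}czek and Lema\'nczyk
\cite{Fr-Le1} allowed the shift to range over a finite set $P$, and found the
resulting property in special flows over rotations. Thouvenot asked whether a
flow with Ratner's property can be rigid. Kanigowski and Lema\'nczyk
\cite{Ka-Le} showed that it cannot, by means of the following theorem, which was
later applied in \cite{Co-Le} and \cite{Fo-Ka}.

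\begin{theorem}[\cite{Ka-Le}]\label{main}
Let $\ct=(T_t)$ be a free ergodic flow with Ratner's property. Then the group
$EC(\ct)=C(\ct)/\{T_t:t\in\R\}$ is discrete and countable.
\end{theorem}

The aim of this note is to simplify the proof. The only earlier proof we know is
the one in \cite{Ka-Le}, and we keep its basic idea: apply Ratner's property to
the pair $x,Sx$, where $S\in C(\ct)$ is close to the identity, and use the
triangle inequality. In \cite{Ka-Le} one passes to a compact model, to an
ergodic time automorphism and to an a.e.\ convergent subsequence. Two uniform
ergodic estimates, obtained from Egorov's theorem, then serve to select one
scale $N$ in Ratner's property and one map $S$. We use all the scales at once,
with a map $S_N$ for each, and collect all the exceptional points in one set $E$.
Its measure is less than $1/2$ by construction and greater than $1/2$ by
Birkhoff's theorem. None of the three reductions and no uniformity in $x$ is
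needed, and it is enough to have Ratner's condition for a single time $t_0$.

The second result of \cite{Ka-Le} concerns mild mixing. We prove it in the
following form.

\begin{theorem}\label{main2}
Let $\ct=(T_t)$ be a free ergodic flow which has Ratner's property with the set
$P$, and suppose that $T_p$ is ergodic for each $p\in P$. Then $\ct$ is mildly
mixing, and so is every element of infinite order in $C(\ct)$.
\end{theorem}

The argument in \cite{Ka-Le} rests on the finite fiber theorem for joinings from
\cite{Fr-Le1}; ours is direct. Ergodicity of the maps $T_p$ is a hypothesis of
that theorem, but is absent from the statement in \cite{Ka-Le}.\footnote{We refer
to the arXiv versions of both papers.} It is clearly necessary for the
conclusion of Theorem~\ref{main2}, and Example~\ref{chacon} shows that it does
not follow from the other assumptions. Theorem~\ref{main} is not affected by
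this, and its proof does not depend on anything after Section~\ref{sec:main}.

\section{Basic definitions}
Let $\xbm$ be a standard Borel probability space. Its automorphisms form a
Polish group ${\rm Aut}\xbm$, in which $S_n\to Id$ means that
$\mu(S_n^{-1}A\triangle A)\to0$ for all $A\in\mathcal B$. A \emph{flow}
$\ct=(T_t)$ is a jointly Borel, measure-preserving action of $\R$; the map
$t\mapsto T_t$ is then continuous. The flow is \emph{free} if $t\mapsto T_tx$ is
injective for a.e.\ $x$. Its \emph{centralizer} $C(\ct)$ is the closed subgroup
of automorphisms commuting with every $T_t$, and the \emph{essential
centralizer} $EC(\ct)$ carries the quotient topology. A flow is \emph{rigid} if
$T_{t_n}\to Id$ for some $t_n\to\infty$, and \emph{mildly mixing} if none of its
non-trivial factors is rigid. The same terms apply to a single automorphism,
with integer times.

\subsection{Ratner's property}
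Ratner's property refers to a metric model of the flow, so let $(X,d)$ be a
$\sigma$-compact metric space and $\mathcal B$ its Borel $\sigma$-algebra.

\begin{definition}[\cite{Fr-Le1}]\label{def}
Let $t_0\neq0$ and let $P\subset\R\setminus\{0\}$ be finite and non-empty. An
ergodic flow has the \emph{$R(t_0,P)$-property} if for each $\eps>0$ there is
$\kappa>0$, and for each $N\in\N$ there are $\delta>0$ and $Z\in\mathcal B$ with
$\mu(Z)>1-\eps$, such that the following holds. Whenever $x,y\in Z$ lie on
different orbits and $d(x,y)<\delta$, there are $M,L\geq N$ with
$L\geq\kappa M$, and $p\in P$, for which
\begin{equation}\label{ratner}
\big|\{n\in[M,M+L]\cap\Z:\ d(T_{nt_0}x,T_{nt_0+p}y)<\eps\}\big|>(1-\eps)L.
\end{equation}
The flow has \emph{Ratner's property} with the set $P$ if this is true for
uncountably many $t_0$.
\end{definition}

We record two standard facts.

\begin{remark}\label{measure}
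If $S_n\to Id$, then $\mu\{x:d(S_nx,x)\geq\delta\}\to0$ for every $\delta>0$. To
see this, partition $X$ into countably many Borel sets $A_i$ of diameter less
than $\delta$. The measure in question is at most
$\sum_i\mu(A_i\setminus S_n^{-1}A_i)$, which tends to $0$ by dominated
convergence.
\end{remark}

\begin{remark}\label{birkhoff}
Let $T\in{\rm Aut}\xbm$ and $E\in\mathcal B$. By Birkhoff's theorem, for a.e.\
$x$ the number of $n\in[0,u]$ with $T^nx\in E$ is $u\varphi_E(x)+o(u)$, where
$\varphi_E\geq0$ and $\int\varphi_E\,d\mu=\mu(E)$. Subtracting the values at
$u=M+L$ and $u=M$, as in \cite{Fr-Le1}, we get for such $x$ and any fixed
$\kappa>0$
\begin{equation}\label{window}
\frac1L\big|\{n\in[M,M+L]:\ T^nx\in E\}\big|\longrightarrow\varphi_E(x)
\qquad\text{as } L\to\infty,\quad 0\leq M\leq L/\kappa .
\end{equation}
\end{remark}

\subsection{Proof of Theorem \ref{main}}\label{sec:main}
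Write $H=\{T_t:t\in\R\}$. As in \cite{Ka-Le}, the point is that $H$ is open.

\begin{lemma}\label{open}
If a free ergodic flow $\ct$ has the $R(t_0,P)$-property for some $t_0$, then
$H$ is open in $C(\ct)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{open}, the cosets of $H$ are disjoint open subsets of the
separable space $C(\ct)$. So the quotient is discrete and countable.
\end{proof}

The following routine fact, also used in \cite{Ka-Le}, provides pairs of points
on different orbits.

\begin{lemma}\label{orbit}
If $\ct$ is free and ergodic and $S\in C(\ct)\setminus H$, then $x$ and $Sx$ lie
on different orbits for a.e.\ $x$.
\end{lemma}

\begin{proof}
On a conull Borel set of points with trivial stabilizer, let $\tau(x)$ be the
unique $t$ with $Sx=T_tx$, or $\infty$ if there is none. The graph of the finite
part of $\tau$ is Borel, so $\tau$ is Borel \cite[Theorem~15.1]{Ke}. Since $S$
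commutes with the flow, $\tau\circ T_s=\tau$ a.e.\ for each $s$, so $\tau$ is
a.e.\ constant. A finite value $t$ would give $S=T_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{open}]
Put $T=T_{t_0}$. By freeness, we can fix $0<\eps<1/8$ so small that
\[
E_0=\{x:\ d(x,T_px)<2\eps\text{ for some }p\in P\}
\]
has measure less than $1/4$. For this $\eps$ and each $N\geq1$, let $\kappa$,
$\delta_N\leq\eps$ and $Z_N$ be given by Definition~\ref{def}. Suppose that $H$
is not open. Then $Id$ is a limit of elements outside $H$, and by
Remark~\ref{measure} we can choose $S_N\in C(\ct)\setminus H$ such that
\[
E_N=\{x:\ d(S_Nx,x)\geq\delta_N\}
\]
has measure less than $2^{-N-2}$. The set $E=\bigcup_{N\geq0}E_N$ has
$\mu(E)<1/2$, and by the triangle inequality, for all $N\geq 1$ and $p\in P$,
\begin{equation}\label{trap}
d(S_Nz,T_pz)<\eps\quad\Longrightarrow\quad z\in E_0\cup E_N\subset E.
\end{equation}

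Let $G_N=(Z_N\cap S_N^{-1}Z_N)\setminus E_N$. By Lemma~\ref{orbit},
Definition~\ref{def} applies to the pair $(S_Nx,x)$ for a.e.\ $x\in G_N$. As
$S_N$ commutes with $T$, the inequality inside \eqref{ratner} is the left-hand
side of \eqref{trap} with $z=T^nx$. Hence there are $L\geq N$ and
$M\leq L/\kappa$ such that
\[
T^nx\in E\quad\text{for more than }(1-\eps)L\text{ values of }n\in[M,M+L].
\]
By \eqref{window}, it follows that $\varphi_E\geq1-\eps$ a.e.\ on the set $G$ of
points which belong to infinitely many $G_N$. But
$\mu(G)\geq\limsup_N\mu(G_N)\geq1-2\eps$, so
\[
\frac12>\mu(E)=\int\varphi_E\,d\mu\geq(1-\eps)(1-2\eps)>\frac78\cdot\frac34,
\]
which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Let $\ct$ be as in Theorem~\ref{main2}. An ergodic flow has only countably many
non-ergodic times, so we can fix $t_0$ for which the $R(t_0,P)$-property holds
and $T=T_{t_0}$ is ergodic. Let $\cR=(R_t)$ be a non-trivial factor of $\ct$,
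acting on a Polish metric space $(Y,\rho)$ with measure $\nu$. We may assume
that the factor map $\pi$ satisfies $\pi T_tx=R_t\pi x$ for all $t$ and all $x$
in an invariant conull set $X_1$ \cite[Appendix~B]{Zi}. For $p\in P$ the map
$R_p$ is ergodic, so $R_py\neq y$ a.e.

The next lemma replaces the finite fiber theorem. It is modelled on Ratner's
proof of that theorem, as presented in \cite{Th,Fr-Le1}.

\begin{lemma}\label{fiber}
Let $U_k\in C(\cR)$ and $U_ky\to y$ a.e. There are a set $V\subset Y$ and a
compact set $Q\subset X_1$ on which $\pi$ is continuous, both of measure greater
than $1/2$, with the following property. If $y\in V$ and
$x_k\in Q\cap\pi^{-1}(U_ky)$ for $k$ in an infinite set, then $x_k$ and $x_l$
lie on the same orbit for some $k\neq l$.
\end{lemma}

\begin{proof}
For $p\in P$ we have $\rho(U_ky,U_lR_py)\to\rho(y,R_py)>0$ a.e.\ as
$k,l\to\infty$. So for some $j$ the set
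\[
F=\{y:\ \rho(U_ky,U_lR_py)\geq1/j\text{ for all }k,l\geq j,\ p\in P\}
\]
has measure greater than $0.9$. By Lusin's theorem, $\pi$ is continuous on a
compact set $K\subset X_1$ so large that $K'=K\cap\bigcap_{p\in P}T_p^{-1}K$ has
measure greater than $0.9$. Choose $0<\eps<0.1$ such that $\pi$ maps
$\eps$-close points of $K$ to $1/j$-close points, and take the corresponding
$\kappa$ from Definition~\ref{def}.

By \eqref{window} and ergodicity, there are $N$ and sets $W\subset X$,
$V\subset Y$ of measure greater than $0.9$ such that, for $x\in W$, $y\in V$,
$L\geq N$ and $0\le M\leq L/\kappa$, each of the conditions $T^nx\in K'$ and
$R_{nt_0}y\in F$ fails for at most $L/4$ values of $n\in[M,M+L]$. Removing a
null set, we may assume that $U_kR_ty=R_tU_ky$ for all $y\in V$, all $k$ and all
$t\in t_0\Z+(P\cup\{0\})$. Take $\delta$ and $Z$ corresponding to $\eps$ and
$N$, and a compact set $Q\subset K\cap W\cap Z$ with $\mu(Q)>1/2$.

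Let $y$ and $(x_k)$ be as in the statement. By compactness, $d(x_k,x_l)<\delta$
for some distinct $k,l\geq j$. Suppose that these points lie on different
orbits. Since $1-\eps>3/4$, \eqref{ratner} gives $n$ and $p\in P$ with
\[
d(T^nx_k,T_pT^nx_l)<\eps,\qquad T^nx_k,\,T^nx_l\in K',\qquad
z:=R_{nt_0}y\in F.
\]
Applying $\pi$, we get $\rho(U_kz,U_lR_pz)<1/j$, contrary to $z\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We first show that $\cR$ is free. If not, then, being ergodic and non-trivial,
it is the rotation flow on a circle $\R/r\Z$. Almost every conditional measure
$\mu_y$ of $\mu$ over $Y$ is then invariant under the aperiodic map $T_r$, so it
has no atoms. An orbit in $X_1$ meets $\pi^{-1}(y)$ in a countable set, and is
therefore $\mu_y$-null. Apply Lemma~\ref{fiber} with $U_k=Id$. Since
$\mu(Q\cap\pi^{-1}V)>0$, some such $y\in V$ has $\mu_y(Q)>0$. Then
$Q\cap\pi^{-1}(y)$ meets infinitely many orbits, which the lemma forbids.

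Next, $EC(\cR)$ is countable. Otherwise, by separability, a set of coset
representatives contains a convergent sequence of distinct terms. Translating it
and passing to a subsequence (Remark~\ref{measure}), we get $U_k\in C(\cR)$ in
distinct cosets with $U_ky\to y$ a.e. Take $Q$ and $V$ from Lemma~\ref{fiber}.
The set of $y$ with $U_ky\in\pi(Q)$ for infinitely many $k$ has measure at least
$\nu(\pi(Q))>1/2$, so it meets $V$ in a set of positive measure. For $y$ in this
intersection, two of the points $U_ky$ lie on the same orbit. This contradicts
Lemma~\ref{orbit}, applied to $\cR$ and the maps $U_kU_l^{-1}$.

We now use a category argument, similar to one in \cite{Ka-Le} that is credited
there to Danilenko. Countably many translates of the compact set
$\{R_t:|t|\leq1\}$ cover $C(\cR)$. By Baire's theorem this set has an interior
point, so
\begin{equation}\label{nbhd}
\{R_t:|t|\leq2\}\text{ is a neighbourhood of }Id\text{ in }C(\cR).
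\end{equation}
As $\cR$ is free, it is not rigid. Thus $\ct$ is mildly mixing.

Finally, suppose that $S\in C(\ct)$ has a non-trivial factor which is rigid
along $n_k\to\infty$. The sets $A$ with $\mu(S^{-n_k}A\triangle A)\to0$ form a
non-trivial $\sigma$-algebra, invariant under $S$ and $\ct$. Let $\cR$ be the
corresponding factor of $\ct$, and let $\bar S\in C(\cR)$ be induced by $S$.
Since $\bar S^{n_k}\to Id$, \eqref{nbhd} gives $\bar S^{n_k}=R_{s_k}$ with
$|s_k|\leq2$ for large $k$. Freeness yields $n_ls_k=n_ks_l$, and letting
$l\to\infty$ we get $s_k=0$. So $\pi S^n=\pi$ for some $n\geq1$. Apply
Lemma~\ref{fiber} with $U_k=Id$. Almost every $x\in Q\cap\pi^{-1}V$ returns to
$Q$ infinitely often under $S^n$, so two of the points $S^{nk}x$ lie on the same
orbit. By Lemma~\ref{orbit}, $S^{nm}=T_t$ for some $m\geq1$ and $t\in\R$. Then
$R_t=Id$, so $t=0$ and $S$ has finite order.
\end{proof}

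\subsection{Final remarks}
The proof of Lemma~\ref{open} uses the finiteness of $P$ only to know that
$\inf_{p\in P}d(x,T_px)>0$ a.e. For flows with continuous orbits it therefore
covers every compact $P\subset\R\setminus\{0\}$, that is, the weak Ratner
property of \cite{Fr-Le2}. It also allows \eqref{ratner} to hold in the past
instead of the future, depending on the pair of points, as in the switchable
property of \cite{Fa-Ka}. Indeed, $T$ and $T^{-1}$ have the same Birkhoff limit
$\varphi_E$.

We end with a free ergodic flow which has Ratner's property and is not weakly
mixing. The shift by one symbol on which it relies is the mechanism used by
del Junco, Rahe and Swanson \cite{Ju-Ra-Sw}.

\begin{example}\label{chacon}
Let $(\Omega,\sigma)$ be Chacon's subshift, generated by the words $B_0=0$,
$B_{k+1}=B_kB_k1B_k$, whose lengths satisfy $h_{k+1}=3h_k+1$. For each $k$, every
$\omega\in\Omega$ is a concatenation of copies of $B_k$ with at most one symbol
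$1$ between neighbours, and $B_k$ occurs nowhere else in $\omega$ (see
\cite{Ju-Ra-Sw}). The unique invariant measure is non-atomic and has zero
entropy, so $\omega\mapsto(\omega_i)_{i\geq0}$ is injective on a conull set
$\Omega_0$. On $X=\Omega\times[0,1)$, with the sum metric and the product
measure, consider the suspension flow
\[
T_t(\omega,s)=(\sigma^{\lfloor s+t\rfloor}\omega,\ s+t \bmod 1).
\]
It is free and ergodic, while $T_1=\sigma\times Id$ has infinite order and is
not ergodic. We check the $R(t_0,\{-1,1\})$-property for every irrational
$t_0>0$, with $\kappa=1/8$ and $Z=\Omega_0\times[0,1)$.

Let $(\omega,s),(\omega',s')\in Z$ be $\delta$-close and on different orbits,
and let $m\geq0$ be least with $\omega_m\neq\omega'_m$. Then $m\to\infty$
uniformly as $\delta\to0$. Choose $k$ with $2h_k\leq m<2h_{k+1}$. The common
word $\omega_0\dots\omega_{m-1}$ contains a copy of $B_k$. After the last such
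copy, each sequence continues with $B_k$ or $1B_k$, and by maximality they
continue differently. As $B_k$ begins with $0$, this happens at position $m$.
Hence, for some $p=\pm1$,
\[
\omega_i=\omega'_{i+p}\qquad\text{for } m<i<m+h_k .
\]
Put $M=m/t_0$ and $L=h_k/t_0$, so that $L\geq M/8$. For $n\in[M,M+L]$ and
$\delta<\eps/8$, the points $T_{nt_0}(\omega,s)$ and $T_{nt_0+p}(\omega',s')$
are $\eps$-close, unless $n$ is within a constant $c(\eps,t_0)$ of an end of
this interval or $s+nt_0$ is within $\eps/8$ of an integer. By unique ergodicity
of the rotation by $t_0$, these exceptions number at most $\eps L/2$ once $L$ is
large. So $M,L\geq N$ and \eqref{ratner} hold when $\delta$ is small enough.
\end{example}

\begin{thebibliography}{99}
\bibitem{Co-Le} J.-P.~Conze, M.~Lema\'nczyk, \emph{Centralizer and liftable
centralizer of special flows over rotations}, arXiv:1707.06080.

\bibitem{Fa-Ka} B.~Fayad, A.~Kanigowski, \emph{Multiple mixing for a class of
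conservative surface flows}, Invent. Math. 203 (2016), 555--614.

\bibitem{Fo-Ka} G.~Forni, A.~Kanigowski, \emph{Counterexamples to a rigidity
conjecture}, arXiv:2108.09584.

\bibitem{Fr-Le1} K.~Fr\k{a}czek, M.~Lema\'nczyk, \emph{On mild mixing of special
flows over irrational rotations under piecewise smooth functions}, Ergodic
Theory Dynam. Systems 26 (2006), 719--738; arXiv:math/0601430.

\bibitem{Fr-Le2} K.~Fr\k{a}czek, M.~Lema\'nczyk, \emph{Ratner's property and
mixing for special flows over two-dimensional rotations}, arXiv:1002.2734.

\bibitem{Ju-Ra-Sw} A.~del Junco, M.~Rahe, L.~Swanson, \emph{Chacon's
automorphism has minimal self joinings}, J. Analyse Math. 37 (1980), 276--284.

\bibitem{Ka-Le} A.~Kanigowski, M.~Lema\'nczyk, \emph{Flows with Ratner's
property have discrete essential centralizer}, Studia Math. 237 (2017),
185--194; arXiv:1606.09374.

\bibitem{Ke} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer,
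1995.

\bibitem{Ra} M.~Ratner, \emph{Horocycle flows, joinings and rigidity of
products}, Ann. of Math. 118 (1983), 277--313.

\bibitem{Th} J.-P.~Thouvenot, \emph{Some properties and applications of joinings
in ergodic theory}, in: Ergodic Theory and its Connections with Harmonic
Analysis, London Math. Soc. Lecture Note Ser. 205, Cambridge Univ. Press, 1995,
207--235.

\bibitem{Zi} R.~J.~Zimmer, \emph{Ergodic Theory and Semisimple Groups},
Birkh\"auser, 1984.
\end{thebibliography}

\end{document}
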